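\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theostar}{Theorem}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\sg}{\operatorname{sg}}

\begin{document}
\title[Punctures as orbifold points]{Punctures as orbifold points in higher rank cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a punctured surface with boundary and any $n\geq2$, we consider the Fock--Goncharov quiver with potential of type $PGL_n$, with the $n$-th roots of unity as parameters at each puncture. We show that its cluster category is the category of $\bZ/n\bZ$-equivariant objects in the cluster category of an unpunctured cyclic covering. The case $n=2$ is due to Amiot and Plamondon. The proof is an explicit sequence of mutations, valid for all regular parameters, which replaces each puncture by $n$ interchangeable vertices at the centre of a spiral. For once-punctured discs we prove the analogous statement in types $D$ and $E$, where the order of the group is the Coxeter number.
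\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Fock and Goncharov \cite{FG} attached a mutation class of quivers to a marked surface $\Sigma$ and an integer $n\geq2$. It gives cluster coordinates on the moduli spaces of $PGL_n$-local systems of higher Teichm\"uller theory. For $n=2$ it is the class of adjacency quivers of triangulations \cite{FST}. These quivers carry natural potentials, found by Labardini-Fragoso \cite{LF} for $n=2$ and by Goncharov \cite{Gon} in general, and so they have cluster categories \cite{Ami}. Each puncture $P$ is surrounded by $n-1$ cycles whose coefficients in the potential are parameters \cite{Abr,Smi}. We write these coefficients as differences $\lambda_{P,j}-\lambda_{P,j+1}$ of $n$ scalars. The resulting cluster category is denoted by $\cC_n(\Sigma,\lambda)$, or by $\cC_n(\Sigma)$ if there are no punctures.

For $n=2$, Amiot and Plamondon \cite{AP} showed that punctures can be traded for a group action: the category of a punctured surface is a skew group category of the category of an unpunctured double covering. This is how they classified its indecomposable objects, and the same idea underlies the orbifold models of skew-gentle algebras \cite{AB,BSW}. In higher rank, Christ \cite{Chr} has identified the Higgs categories of unpunctured surfaces with topological Fukaya categories, and he raises the problem of allowing punctures.

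We show that in rank $n$ a puncture is an orbifold point of order $n$.

\begin{theostar}[Theorem \ref{main}]
Let $\Sigma$ be a punctured marked surface with non-empty boundary, other than a disc with a single marked point on its boundary. Let $\tS\to\Sigma$ be a covering with group $G=\bZ/n\bZ$, totally ramified at the punctures and unramified elsewhere, and regard $\tS$ as unpunctured. Let $\zeta$ be the parameter given by $\zeta_{P,j}=e^{2\pi ij/n}$.

Then the quiver with potential of $\tS$ is mutation equivalent to one on which $G$ acts, and whose skew group quiver with potential is mutation equivalent to that of $(\Sigma,\zeta)$. The category $\cC_n(\Sigma,\zeta)$ is Hom-finite and $2$-Calabi--Yau, and
\[\cC_n(\Sigma,\zeta)\simeq\cC_n(\tS)^G.\]
\end{theostar}

In particular, the indecomposable objects on $\Sigma$ are determined by those on $\tS$ and their stabilizers (Corollary \ref{indec}).

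The method of \cite{AP} starts from a symmetry which is visible in a triangulation, and this fails in higher rank. A punctured monogon lifts to an $n$-gon, which has no triangulation invariant under the rotation of order $n$ once $n\geq4$. We use instead a \emph{spiral}, a piece of the triangular lattice with two sides glued after a shift by one step. Its centre is split into $n$ vertices, one for each $\lambda_{P,j}$. The main step, Theorem \ref{spiral}, shows that the Fock--Goncharov quiver with potential mutates to this model whenever the scalars at each puncture are distinct. It also shows that $\cC_n(\Sigma,\lambda)$ is independent of the triangulation and invariant under the Weyl groups at the punctures.

The number $n$ appears here as a Coxeter number. In types $D$ and $E$ we prove the corresponding equivalence for once-punctured discs, with a cyclic group of order the Coxeter number (Theorem \ref{DE}). We do not treat other surfaces in these types, nor closed surfaces.

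Several ingredients come from earlier work. Skew group algebras go back to \cite{RR}; those of quivers with potential are studied in \cite{AP,GP,LM}, and those of symmetric Postnikov diagrams in \cite{BPV}. Quivers of spiral shape occur in Fraser's generalized cluster structures on cyclic symmetry loci \cite{Fra}. Clusters containing variables that differ only by their tagging at a puncture are studied in \cite{FP}. Lemma \ref{ear} is one layer of the Fock--Goncharov flip. The use of singularity categories for punctured discs follows \cite{DL} in type $A_1$.

\medskip
Section \ref{s1} sets up a calculus of tilings. Section \ref{s2} proves the mutation equivalence with the spiral model, and Section \ref{s3} lifts this model to the covering. Section \ref{s4} draws the consequences for cluster categories. Section \ref{s5} deals with types $D$ and $E$, and Section \ref{s6} contains examples.

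\subsection*{Conventions}
We work over $\bC$ and write paths from left to right. We abbreviate ``quiver with potential'' to QP. The cluster category of a QP is $\operatorname{per}\Gamma/\mathcal D_{fd}\Gamma$, where $\Gamma$ is its complete Ginzburg dg algebra.

Two QPs without loops are \emph{mutation equivalent} if they are related by right-equivalences, addition or removal of trivial summands, and mutations at vertices not lying on a $2$-cycle \cite{DWZ}. These operations preserve Jacobi-finiteness \cite{DWZ} and induce equivalences of $\operatorname{per}\Gamma$, of $\mathcal D_{fd}\Gamma$ and of the cluster category \cite{KY}. They commute with the deletion of vertices at which no mutation is performed \cite{LF}.

\section{Quivers with potential from tilings}\label{s1}

\subsection{Tilings}
A \emph{tiling} $\cT$ of a compact oriented surface is a decomposition into polygons with at least two sides, each coloured white or black. Some boundary components may be declared to be \emph{holes}. A hole consists of one vertex $c$ and one edge $\varepsilon$, and carries a tuple of scalars $\mu=(\mu_1,\dots,\mu_d)$. No other edge may be a loop.

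Orient white polygons counterclockwise and black ones clockwise. A boundary edge, or an edge between polygons of different colours, becomes an arrow. An edge between polygons of the same colour becomes two opposite arrows, which we regard as bounding a digon of the other colour. The polygons and these digons are the \emph{faces}.

At a hole, we replace $c$ by $d$ vertices $c_1,\dots,c_d$, and each incident arrow by one copy for each choice of its endpoints. The name of an arrow then stands for the sum of its copies. The edge $\varepsilon$ gives no arrow; it stands for the element $\sum_i\mu_ie_{c_i}$ of the path algebra. This defines a quiver $Q(\cT)$, and we put
\[W(\cT)=\sum(\text{white faces})-\sum(\text{black faces}).\]

\subsection{Moves}
We use three moves between tilings, and their inverses.
\begin{enumerate}
\item[(M1)] Erase an edge between two distinct polygons of the same colour.
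\item[(M2)] Collapse a digon to an edge.
\item[(M3)] At an interior vertex $y$ surrounded by four triangles of alternating colours, exchange the colours of these triangles.
\end{enumerate}
The edges \emph{involved} are respectively the erased edge, the sides of the digon, and the sides of the four triangles. They are required to be interior. A \emph{flip} replaces the diagonal of a quadrilateral made of two triangles of the same colour; it is a composition of two moves (M1).

The next lemma is well known in the absence of holes; see \cite{Gon}.

\begin{lemma}\label{moves}
Let $\cT$ and $\cT'$ be related by a move. Let $E$ be a potential containing no arrow carried by an involved edge. Then $(Q(\cT),W(\cT)+E)$ and $(Q(\cT'),W(\cT')+E)$ are mutation equivalent.
\end{lemma}

\begin{proof}
In (M1), the two polygons and the digon between them contribute, up to sign,
\[xp+x'p'-xx'=p'p-(x-p')(x'-p).\]
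The last term is a trivial summand, and $p'p$ is the merged polygon. The move (M2) is a case of (M1) if the digon has a neighbour of its own colour. Otherwise it does not change the QP.

In (M3), let $a_1,a_2$ end at $y$ and $b_1,b_2$ start at $y$, so that the triangles contribute $\sum(-1)^{i+j}a_ib_jr_{ij}$. No $r_{ij}$ is a loop, so $y$ is not on a $2$-cycle. Mutate at $y$ and change the signs of $a_1^*$ and $b_2^*$. The contribution becomes
\[\sum(-1)^{i+j}\big([a_ib_j]r_{ij}-[a_ib_j]b_j^*a_i^*\big).\]
Each triangle has been replaced by a digon and a triangle of the other colour. It remains to collapse the digons.
\end{proof}

\section{The quiver with potential of a punctured surface}\label{s2}

From now on $n\geq2$, and $\Sigma$ is a compact connected oriented surface with non-empty boundary, with marked points on every boundary component and a non-empty set of punctures. We exclude discs with a single marked point on the boundary.

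A triangulation $\tau$ is \emph{separated} if it has no self-folded triangle and no arc with both ends at punctures. The triangles at a puncture then form a once-punctured polygon with at least two sides. Separated triangulations exist: enclose the punctures in successive digons parallel to a boundary segment.

\subsection{Definition}
Let $\Delta_e$ be the triangle with lattice points $(a,b)$, where $a,b\geq0$ and $a+b\leq e$. It is tiled by the white triangles $U_{a,b}$ and the black triangles $D_{a,b}$:
\[U_{a,b}=[(a,b),(a+1,b),(a,b+1)],\qquad D_{a,b}=[(a+1,b),(a,b+1),(a+1,b+1)].\]

Tile every triangle of $\tau$ by $\Delta_n$ and remove the small triangles touching a puncture. Let $W_0$ be the potential of this tiling. The lattice points at distance $j$ from a puncture $P$ form its \emph{level} $j$. For $1\leq j\leq n$, the arrows joining them inside the triangles at $P$ form a cycle $L_{P,j}$. Given scalars $\lambda=(\lambda_{P,j})_{1\leq j\leq n}$, put $\lambda_{P,n+1}=0$ and
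\[W_\lambda=W_0+\sum_P\sum_{j=1}^n(\lambda_{P,j}-\lambda_{P,j+1})L_{P,j}.\]
Finally delete the vertices on $\partial\Sigma$; this removes the terms $L_{P,n}$. The result is $(Q_n(\tau),W_\lambda)$. After cancellation of $2$-cycles, $Q_n(\tau)$ is the Fock--Goncharov quiver. Without punctures, the same definition gives Goncharov's QP.

We call $\lambda$ \emph{regular} if $\lambda_{P,1},\dots,\lambda_{P,n}$ are distinct for every $P$. In the proofs of this section we keep the vertices on $\partial\Sigma$ and delete them at the end.

\subsection{Spirals}
For $d\geq2$, the \emph{spiral} $S_d$ is obtained from $\Delta_{d-1}$ by the identifications
\[(0,b)=(b-1,0)\qquad(1\leq b\leq d-1),\]
the edge $(0,b)(0,b+1)$ being glued to $(b-1,0)(b,0)$ for $1\leq b\leq d-2$. The edge $(0,0)(0,1)$ becomes a hole $\varepsilon$ with vertex $c=(0,0)=(0,1)$. The other $d$ boundary edges form a monogon with corner $(d-1,0)$. For $d=2$ the hole touches this monogon at $c$. By convention, $S_1$ is the hole alone. We write $S_d(\mu)$ when the hole carries $\mu=(\mu_1,\dots,\mu_d)$.

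An \emph{orbifold triangulation} $\tau^\circ$ cuts $\Sigma$ into once-punctured monogons and \emph{ordinary} triangles, with all corners on $\partial\Sigma$. Let $\cT(\tau^\circ,\lambda)$ be the tiling with $\Delta_n$ on each ordinary triangle and $S_n(\lambda_{P,1},\dots,\lambda_{P,n})$ on the monogon of $P$.

\begin{theorem}\label{spiral}
Let $\lambda$ be regular. For every separated triangulation $\tau$ and every orbifold triangulation $\tau^\circ$, the QP $(Q_n(\tau),W_\lambda)$ is mutation equivalent to the QP of $\cT(\tau^\circ,\lambda)$ with the vertices on $\partial\Sigma$ deleted.
\end{theorem}

The proof absorbs the levels around a puncture one at a time. We first describe the three operations that it uses.

\subsection{Moving a strip across a triangle}
A \emph{strip of length $e$} is an alternating row of $e+1$ white and $e$ black triangles. Its inner side has $e$ edges and its outer side has $e+1$. In a triangle of $\tau$ at a puncture, the part between levels $e$ and $e+1$ is such a strip.

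Write $u_{a,b}$ for the points of $\Delta_e$ and $v_{a,b}$ for those of $\Delta_{e+1}$, and use superscripts $u$ and $v$ for their triangles. Consider the white triangles $X,Y,Z$, for $a+b\leq e$, and the black triangles $X',Y',Z'$, for $a+b\leq e-1$:
\begin{align*}
X_{a,b}&=[u_{a,b},v_{a,b},v_{a+1,b}],& X'_{a,b}&=[u_{a,b},u_{a+1,b},v_{a+1,b}],\\
Y_{a,b}&=[u_{a,b},v_{a,b},v_{a,b+1}],& Y'_{a,b}&=[u_{a,b},u_{a,b+1},v_{a,b+1}],\\
Z_{a,b}&=[u_{a,b},v_{a+1,b},v_{a,b+1}],& Z'_{a,b}&=[u_{a+1,b},u_{a,b+1},v_{a+1,b+1}].
\end{align*}
Triangles are glued along edges with the same name. The $X,X'$ with $b=0$, the $Y,Y'$ with $a=0$, and the $Z,Z'$ with $a+b$ maximal form three strips along the sides of $\Delta_e$. We call them the $X$-, $Y$- and $Z$-strips.

There are two families of flips and one family of moves (M3):
\begin{align*}
\phi_{a,b}:\ &X_{a,b},\,Z_{a,b}\ \leadsto\ Y_{a,b},\,U^v_{a,b},\\
\psi_{a,b}:\ &D^u_{a-1,b-1},\,Y'_{a,b-1}\ \leadsto\ X'_{a-1,b},\,Z'_{a-1,b-1}\qquad(a,b\geq1),\\
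\chi_{a,b}:\ &U^u_{a-1,b},\,Y_{a,b},\,X'_{a-1,b},\,Z'_{a-1,b}\\
&\qquad\leadsto\ Y'_{a-1,b},\,D^v_{a-1,b},\,Z_{a-1,b},\,X_{a-1,b+1}\qquad(a\geq1).
\end{align*}
The move $\chi_{a,b}$ takes place at $u_{a,b}$, which is renamed $v_{a-1,b+1}$. To \emph{treat row $r$} is to apply $\phi_{a,b},\psi_{a,b},\chi_{a,b}$, whenever defined, successively for $(a,b)=(r,0),(r-1,1),\dots,(0,r)$.

For $b\geq1$, the inputs $X_{a,b}$ and $Y'_{a,b-1}$ are supplied by the preceding move $\chi_{a+1,b-1}$. The inputs $Y_{a,b}$ and $X'_{a-1,b}$ are supplied by $\phi_{a,b}$ and $\psi_{a,b}$. So the net effect of treating row $r$ is the following, where a single index means all triangles with that value of $a+b$:
\begin{equation}\label{row}
\begin{split}
&U^u_{r-1},\ D^u_{r-2},\ Z_r,\ Z'_{r-1},\ X_{r,0},\ X'_{r-1,0}\\
&\qquad\leadsto\quad U^v_r,\ D^v_{r-1},\ Z_{r-1},\ Z'_{r-2},\ Y_{0,r},\ Y'_{0,r-1}.
\end{split}
\end{equation}
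Treating the rows $e,e-1,\dots,0$ gives:

\begin{lemma}\label{ear}
Suppose that a tiling contains $\Delta_e$ together with the $X$- and $Z$-strips. Suppose that no $u_{a,b}$ with $a\geq1$ is on a hole, and that no side of the triangles listed above is a loop. Then moves inside this region transform it into $\Delta_{e+1}$ together with the $Y$-strip.
\end{lemma}

\subsection{Enlarging a spiral}
The next lemma is the only step that is not a move. It adds a vertex to a hole.

\begin{lemma}\label{absorb}
Consider a digon with vertices $o\neq o'$ and sides $\rho,\sigma$, containing a hole $(c,\varepsilon)$ with non-zero scalars $\mu_1,\dots,\mu_d$. Suppose that it is tiled by
\begin{itemize}
\item white triangles $[c,y,c]$, $[y,o',o]$, $[c,o,o']$, containing $\varepsilon,\rho,\sigma$ respectively;
\item black triangles $[c,y,o']$ and $[y,c,o]$.
\end{itemize}
Up to mutation equivalence, this can be replaced by a black triangle $[c,o,o']$ containing $\rho$ and a white quadrilateral $[c,o,o',c]$ containing $\sigma$ and $\varepsilon$, where the hole now carries $(\mu_1,\dots,\mu_d,0)$. As in Lemma \ref{moves}, we may add terms containing no arrow carried by $\rho$ or by an edge inside the digon.
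\end{lemma}

\begin{proof}
Name the arrows $\alpha:c\to y$, $\beta:y\to c$, $\gamma:o'\to c$, $\delta:c\to o$, $\eta:y\to o'$, $\theta:o\to y$, $\rho:o'\to o$ and $\sigma:o\to o'$. The five triangles contribute
\[\sum_{i=1}^d\big(\mu_i\alpha_i\beta_i-\alpha_i\eta\gamma_i-\beta_i\delta_i\theta+\delta_i\sigma\gamma_i\big)+\eta\rho\theta.\]
Since $\mu_i\neq0$, we can split off the $2$-cycles $\alpha_i\beta_i$. This leaves
\[\sum_{i=1}^d\big(\delta_i\sigma\gamma_i-\mu_i^{-1}\delta_i\theta\eta\gamma_i\big)+\eta\rho\theta.\]
The only arrows at $y$ are now $\theta$ and $\eta$. Mutate at $y$, and put
\[z=[\theta\eta],\qquad c_{d+1}=y,\qquad\delta_{d+1}=\theta^*,\qquad\gamma_{d+1}=-\eta^*,\qquad\mu_{d+1}=0.\]
After replacing $\gamma_i$ by $\mu_i\gamma_i$ for $i\leq d$, we obtain
\[z\rho-\sum_{i=1}^{d+1}\delta_iz\gamma_i+\sum_{i=1}^{d+1}\mu_i\delta_i\sigma\gamma_i.\]
These terms are a white digon, the black triangle and the white quadrilateral. Collapse the digon.
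\end{proof}

\begin{lemma}\label{grow}
Let $d\geq2$ and let all $\mu_i$ be non-zero. Surround $S_d(\mu)$ by a strip of length $d$ which starts and ends at the corner, and whose two end edges are glued. Up to mutation equivalence, this region can be replaced by $S_{d+1}(\mu,0)$, without changing the arrows on or outside its boundary.
\end{lemma}

\begin{proof}
Take $e=d-1$, and impose the identifications of $S_d$ on the $u_{a,b}$ and those of $S_{d+1}$ on the $v_{a,b}$. The surrounding strip consists of the $Z$-strip followed by $X'_{e-1,0}$ and $X_{e,0}$. For $r\geq2$, the identifications give
\[Y_{0,r}=X_{r-1,0},\qquad Y'_{0,r-1}=X'_{r-2,0}.\]
By \eqref{row}, the last two outputs of row $r$ are therefore the last two inputs of row $r-1$. So we can treat the rows $e,\dots,2$, and then apply $\phi_{1,0}$. No loop appears, since every new edge joins some $u_{a,b}$ to some $v_{a',b'}$ or is an edge of $S_{d+1}$ other than its hole.

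At this point all the triangles of $S_{d+1}$ are present except $U^v_{0,0}$, $U^v_{0,1}$ and $D^v_{0,0}$. In their place we have
\[U^u_{0,0},\quad Y_{1,0},\quad Z_{0,1},\quad X'_{0,0},\quad Z'_{0,0}.\]
This is the configuration of Lemma \ref{absorb}, with $c=u_{0,0}=u_{0,1}$, $y=u_{1,0}$, $o=v_{1,1}$ and $o'=v_{1,0}=v_{0,2}$. The black triangle produced by that lemma is $D^v_{0,0}$. Cutting the white quadrilateral from $c$ to $o'$ gives $U^v_{0,0}$ and $U^v_{0,1}$.
\end{proof}

\subsection{Sliding a cycle}
Fix a once-punctured $m$-gon, $m\geq2$, cut into a monogon and $m-1$ ordinary triangles. Order these triangles so that each has two sides on the boundary of what remains after removing the previous ones. Choose coordinates on each so that its third side is $a=0$. For the last triangle, this side is the monogon. Let $\cT_d(\mu)$ be the tiling with $\Delta_d$ on the ordinary triangles and $S_d(\mu)$ on the monogon, and let $L$ be its outer boundary cycle.

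\begin{lemma}\label{slide}
Let $d\geq2$, and suppose that a tiling contains $\cT_d(\mu)$. Adding $tL$ to its potential is right-equivalent to replacing every $\mu_i$ by $\mu_i+t$. The equivalence fixes the arrows on or outside the boundary of $\cT_d(\mu)$.
\end{lemma}

\begin{proof}
Let $z_{a,b}$ be the arrow $(a,b+1)\to(a,b)$ of one of the lattice triangles. It occurs in the potential $W$ as $z_{a,b}(p-q)$, where $p$ is the path $(a,b)\to(a+1,b)\to(a,b+1)$. If $a\geq1$, then $q$ is the path $(a,b)\to(a-1,b+1)\to(a,b+1)$. If $a=0$, then $q$ is the opposite arrow, which belongs to the neighbouring white triangle. If $pw$ is a cycle not containing $z_{a,b}$, the substitution $z_{a,b}\mapsto z_{a,b}-tw$ turns $W+t\,pw$ into $W+t\,qw$.

In the first ordinary triangle, apply this to $z_{r-1,0},z_{r-2,1},\dots,z_{0,r-1}$ for $r=d,\dots,1$. At each step the current cycle contains the required path $p$, and at the end it follows the side $a=0$. Repeating this in all the ordinary triangles turns $L$ into the boundary of $S_d$.

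In $S_d$, let $C_r$ be the cycle
\[(r-1,0)\to(r,0)\to(r-1,1)\to\dots\to(0,r)=(r-1,0).\]
The boundary is $C_{d-1}$. For $r\geq2$, the substitutions at $z_{r-1,0},\dots,z_{0,r-1}$ turn $C_r$ into $C_{r-1}$. Finally, the face $U_{0,0}$ is $C_1\varepsilon$, so adding $tC_1$ adds $t$ to every $\mu_i$.
\end{proof}

\subsection{Proof of Theorem \ref{spiral}}
Fix a puncture, drop it from the notation, and let $m$ be the number of triangles at it. Choose $\cT_d$ as above, with the monogon at any corner. For $1\leq d\leq n$, define \emph{stage $d$} as follows. The inside of level $d$ is tiled by
\[\cT_d(\lambda_1-\lambda_{d+1},\dots,\lambda_d-\lambda_{d+1}),\]
the outside is unchanged, and the terms $(\lambda_j-\lambda_{j+1})L_j$ with $j>d$ are added to the potential of the tiling.

The term $(\lambda_1-\lambda_2)L_1$ is the contribution of a white polygon bounded by level $1$ and by a hole with scalar $\lambda_1-\lambda_2$. Triangulating this polygon by (M1) shows that the original QP is equivalent to stage $1$.

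Let $d<n$ and put $\mu_i=\lambda_i-\lambda_{d+1}$ for $i\leq d$. These scalars are non-zero because $\lambda$ is regular. At stage $d$, each side of $\cT_d(\mu)$ is bordered by a strip of length $d$. We replace the inside of level $d+1$ by $\cT_{d+1}(\mu,0)$.

\emph{Case $d\geq2$.} Apply Lemma \ref{ear} to the ordinary triangles in order. Its hypotheses hold: the $u$ and the $v$ lie on different levels, and adjacent lattice points of an ordinary triangle are distinct. A single strip now surrounds $S_d(\mu)$, and Lemma \ref{grow} applies.

\emph{Case $d=1$.} Apply Lemma \ref{ear} to all the ordinary triangles but the last. The last one is $[c,y,c]$, and it is surrounded by the $X$- and $Z$-strips, with $v_{0,0}=v_{0,2}$. Call this vertex $K$, and put $o=v_{1,1}$ and $o'=v_{1,0}$. Apply $\phi_{1,0}$, and flip the edge $cK$ between $X_{0,0}$ and $Z_{0,1}$. We obtain the configuration of Lemma \ref{absorb}, together with the white triangles $U^v_{1,0}$ and $[o,K,o']$. After applying that lemma, merge the white quadrilateral with $[o,K,o']$ and cut the resulting pentagon into $[c,o,K]$, $[K,o',c]$ and $[c,K,c]$. This gives $\Delta_2$ glued to $S_2(\mu_1,0)$.

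None of these operations changes an arrow of $L_j$ for $j>d$. Lemma \ref{slide} now absorbs the term $(\lambda_{d+1}-\lambda_{d+2})L_{d+1}$ and gives stage $d+1$. By induction we reach stage $n$, which is $\cT_n(\lambda_1,\dots,\lambda_n)$. Doing this at every puncture proves the theorem for one $\tau^\circ$.

Any two orbifold triangulations are related by flips \cite{FSTu}, which are of two kinds. The first moves a monogon from one corner of a punctured digon to the other. By the local argument above with $m=2$, both tilings are equivalent to the one with two arcs at the puncture.

The second kind changes the diagonal of a quadrilateral made of two ordinary triangles. As in \cite{FG,Gon}, flip the edge between the two white triangles at one end of the diagonal, then apply Lemma \ref{ear} for $e=1,\dots,n-1$. A loop could only appear if two consecutive sides of the quadrilateral were glued, and their common corner would then be an interior point. This finishes the proof.\qed

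\begin{corollary}\label{indep}
For regular $\lambda$, the cluster category $\cC_n(\Sigma,\lambda)$ of $(Q_n(\tau),W_\lambda)$ does not depend on $\tau$, up to equivalence. For each $P$, it depends only on the set $\{\lambda_{P,1},\dots,\lambda_{P,n}\}$ up to affine transformations of $\bC$.
\end{corollary}

\begin{proof}
Independence of $\tau$ is Theorem \ref{spiral}. Permuting the $\lambda_{P,j}$ permutes the vertices $c_j$ of the spiral. Translating them does not change $W_\lambda$. To multiply them by $s\neq0$, rescale the arrows by a $\bC^*$-valued cocycle with holonomy $s$ around $P$ and $1$ around the other punctures. Such a cocycle exists because $\partial\Sigma\neq\emptyset$.
\end{proof}

\section{The cyclic covering}\label{s3}

Let $G=\bZ/n\bZ$. Choose a homomorphism from the fundamental group of $\Sigma$ minus its punctures to $G$ that sends the loop around each $P$ to a generator $g_P$. This is possible because $\partial\Sigma\neq\emptyset$. Let $\tS\to\Sigma$ be the corresponding branched covering. Its marked points are the preimages of those on $\partial\Sigma$, so it has no punctures.

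Lift the tiling $\cT(\tau^\circ,\lambda)$ to $\tS$. Each hole lifts to a circle of $n$ edges, which we contract to a vertex $\tilde c$. The lifts of the central triangle $U_{0,0}$ of a spiral become digons. Let $(\widetilde Q,\widetilde W)$ be the QP of the resulting tiling, with the vertices on $\partial\tS$ deleted. The group $G$ acts on it, freely on the arrows and on all vertices other than the $\tilde c$.

\subsection{The lifted spiral}
A tiling of a disc is dual to a plabic graph. Its \emph{trips} enter a polygon through an edge and leave through the next edge in the orientation of that polygon. We use two facts on graphs without internal leaves.
\begin{enumerate}
\item[(P1)] Among the graphs with a given trip permutation, the reduced ones are those with the fewest faces \cite[\S7.4]{FWZ}.
\item[(P2)] Two reduced trivalent graphs with the same trip permutation, without fixed points, are related by the duals of flips and moves (M3) \cite[Theorem 13.4]{Pos}, \cite{Gal}.
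\end{enumerate}

\begin{proposition}\label{cover}
The QP $(\widetilde Q,\widetilde W)$ is mutation equivalent to Goncharov's QP of a triangulation of $\tS$.
\end{proposition}

\begin{proof}
Ordinary triangles lift to triangles tiled by $\Delta_n$, and each monogon lifts to an $n$-gon. If $n=2$, collapsing the two digons collapses this $2$-gon to an arc, and we are done.

Let $n\geq3$. Number the sides of the $n$-gon by $s\in\bZ/n\bZ$ and the edges of each side by $1,\dots,n$, counterclockwise. Consider first the \emph{standard} tiling, given by copies of $\Delta_n$ on a triangulation of the $n$-gon. Each trip turns around one corner:
\begin{equation}\label{trip}
\text{edge $j$ of side $s$}\ \leadsto\ \text{edge $n+1-j$ of side $s+1$}.
\end{equation}
The trips are simple, and two of them cross at most twice, in opposite orders. So this tiling is reduced \cite[Theorem 13.2]{Pos}. It has $n^2(n-2)$ triangles.

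The lifted spiral consists of $n$ copies of $\Delta_{n-1}$, indexed by $s$. For $0\leq b\leq n-2$, name the boundary edges of copy $s$ as follows:
\[\mathsf x^s_b=(b,0)(b+1,0),\quad\mathsf y^s_b=(0,b)(0,b+1),\quad\mathsf z^s_b=(n-1-b,b)(n-2-b,b+1).\]
Then $\mathsf y^s_b=\mathsf x^{s+1}_{b-1}$ for $b\geq1$, and $\mathsf y^s_0$ is contracted. Side $s$ of the $n$-gon is $\mathsf z^s_0,\dots,\mathsf z^s_{n-2},\mathsf x^{s+1}_{n-2}$. Inside one copy, the trips are
\[\mathsf x_b\leadsto\mathsf z_{n-2-b},\qquad\mathsf z_b\leadsto\mathsf y_b,\qquad\mathsf y_b\leadsto\mathsf x_b.\]
Hence the trips entering through side $s$ are
\begin{align*}
&\mathsf z^s_b\leadsto\mathsf y^s_b=\mathsf x^{s+1}_{b-1}\leadsto\mathsf z^{s+1}_{n-1-b}\qquad(1\leq b\leq n-2),\\
&\mathsf x^{s+1}_{n-2}\leadsto\mathsf z^{s+1}_0,\\
&\mathsf z^s_0\leadsto\mathsf x^s_0=\mathsf y^{s-1}_1\leadsto\mathsf x^{s-1}_1=\mathsf y^{s-2}_2\leadsto\dots\leadsto\mathsf x^{s-(n-2)}_{n-2}=\mathsf x^{s+2}_{n-2}.
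\end{align*}
The last equality is where we use that the covering has degree $n$. All three lines agree with \eqref{trip}.

After collapsing the $n$ digons, there remain $n((n-1)^2-1)=n^2(n-2)$ triangles. So the two tilings have the same number of vertices. By (P1) the lifted spiral is reduced, and by (P2) it is related to the standard tiling by flips and moves (M3).

It remains to see that no intermediate edge is a loop in $\tS$. The dual graphs are reduced, so there is no loop in the $n$-gon. The only vertices of the $n$-gon that can be identified in $\tS$ are its corners. Two corners are separated by $2n$ trips, whereas an edge is crossed by only two, so no edge joins two corners. Lemma \ref{moves} therefore applies.
\end{proof}

\subsection{The skew group dg algebra}
Let $\tG$ be the complete Ginzburg dg algebra of $(\widetilde Q,\widetilde W)$. The next statement is an instance of the general results of \cite{GP,LM}. We give the computation.

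\begin{proposition}\label{skew}
The dg algebra $\tG\rtimes G$ is Morita equivalent to the complete Ginzburg dg algebra of $\cT(\tau^\circ,\zeta)$ with the vertices on $\partial\Sigma$ deleted.
\end{proposition}

\begin{proof}
Before the holes are contracted, the covering is unramified. Choose a lift of each vertex, and let $e\in\tG\rtimes G$ be the sum of the corresponding idempotents. It is a full idempotent.

Let $a$ be an arrow, a reversed arrow or a hole of the tiling of $\Sigma$. Lift it from the chosen lift of its source, and multiply on the right by the element of $G$ that brings its end to the chosen lift of its target. This defines $\hat a\in e(\tG\rtimes G)e$. The product of the $\hat a$ along a path is the lift of that path times a group element, and this element depends only on the homotopy class of the path.

At the hole of $P$, the element $\hat\varepsilon$ is $g_P^{\pm1}$ times the idempotent of $\tilde c$. So it generates the group algebra of the stabilizer, and $\hat\varepsilon=\sum_j\zeta_{P,j}e_{c_j}$ for $n$ primitive idempotents $e_{c_j}$. The group acts freely on the arrows of degrees $0$ and $-1$. Hence $e(\tG\rtimes G)e$ is the complete path algebra on the components of the $\hat a$ and $\widehat{a^*}$ with respect to the primitive idempotents, and on one loop of degree $-2$ at each vertex. This is the graded quiver of the Ginzburg algebra of $\cT(\tau^\circ,\zeta)$.

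Faces are contractible, so $d\,\widehat{a^*}$ is the cyclic derivative of $W(\cT(\tau^\circ,\zeta))$ with respect to $a$. At a vertex with trivial stabilizer, the loop of degree $-2$ has the required differential. At $\tilde c$, let $\omega$ be the component of $\sum_a[\hat a,\widehat{a^*}]$ at $c$. The differential of the loop is
\[\sum_{l=0}^{n-1}\hat\varepsilon^{\,l}\omega\hat\varepsilon^{-l}=n\sum_je_{c_j}\omega e_{c_j}.\]
Dividing this loop by $n$ completes the identification.
\end{proof}

\section{Cluster categories}\label{s4}

\subsection{Finiteness}
We include a direct proof of the finiteness statement that we need.

\begin{proposition}\label{finite}
Goncharov's QP of a triangulated unpunctured surface is Jacobi-finite.
\end{proposition}

\begin{proof}
We show that the non-completed Jacobian algebra is spanned by finitely many paths. Every arrow belongs to a unique white face, hence to a unique big triangle. Use barycentric coordinates $p=(p_1,p_2,p_3)$ with sum $n$ in such a triangle. Its arrows are of three kinds $x_j$, $j\in\bZ/3\bZ$. The arrow $x_j$ raises $p_{j-1}$ and lowers $p_{j+1}$, and it exists at $p$ when $p_{j+1}>0$. The interior arrows give the relations $x_jx_l=x_lx_j$ at every point where both $x_j$ and $x_l$ exist.

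\emph{(i) Two paths in the triangle with the same source and the same number of letters of each kind are equal.} Indeed, if $x_j$ exists at the source, its first occurrence can be moved to the front, since no other letter lowers $p_{j+1}$. Conclude by induction.

\emph{(ii) A path from $p$ with at least $n-p_2$ letters $x_3$ is zero, and similarly after permuting the indices cyclically.} Let $q$ be its target. The path $x_2^{p_3}x_3^{n-p_2}x_1^{q_1+q_3}x_2^{q_1}$ goes from $p$ to $q$ through the deleted corner $(0,n,0)$. The letter counts of the two paths differ by a non-negative multiple of $(1,1,1)$. Append a power of a white triangle and use (i).

By (ii), paths of length at least $3n$ in the triangle vanish. So does a path from the side $p_3=0$ to the side $p_1=0$, because it has at least $p_1=n-p_2$ letters $x_3$. Thus non-zero paths between distinct sides always turn in the same direction.

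By (i), a path from the side $p_3=0$ to itself equals a product of arrows $x_3$ and paths $x_1x_2$ with ends on this side. The relations given by the digons express each of these as a path in the neighbouring big triangle.

Now write a non-zero path as a product of paths in single big triangles, with as few factors as possible among all the paths equal to it. By the last paragraph, every factor except the first and the last joins two distinct sides. All these factors therefore turn around the same marked point. This point lies on the boundary, so the number of factors is bounded. Each factor has length less than $3n$.
\end{proof}

\subsection{The equivalence}
We realize $\cC_n(\tS)$ as the cluster category of $\tG$, using Proposition \ref{cover}. In this way $G$ acts on it.

\begin{theorem}\label{main}
The complete Ginzburg dg algebra of $(Q_n(\tau),W_\zeta)$ is derived equivalent to $\tG\rtimes G$, through a sequence of mutations and a Morita equivalence. The category $\cC_n(\Sigma,\zeta)$ is Hom-finite and $2$-Calabi--Yau, has a cluster-tilting object, and is equivalent to the category $\cC_n(\tS)^G$ of equivariant objects.
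\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{spiral} and Proposition \ref{skew}. By Propositions \ref{cover} and \ref{finite}, the algebra $H^0\tG$ is finite-dimensional. So is $H^0(\tG\rtimes G)=H^0\tG\rtimes G$. Hence $(Q_n(\tau),W_\zeta)$ is Jacobi-finite. By \cite{Ami,KY}, both cluster categories are Hom-finite, Krull--Schmidt and $2$-Calabi--Yau, with cluster-tilting objects.

Induction and restriction along $\tG\to\tG\rtimes G$ preserve $\operatorname{per}$ and $\mathcal D_{fd}$. They give adjoint triangle functors
\[F:\cC_n(\tS)\longrightarrow\cC_n(\Sigma,\zeta),\qquad F':\cC_n(\Sigma,\zeta)\longrightarrow\cC_n(\tS),\]
with $F'F=\bigoplus_{g\in G}g$. Averaging over $G$ splits the counit $FF'\to\mathrm{id}$. When the counit splits and the target of $F$ is idempotent complete, that target is equivalent to the category of modules over the monad $F'F$ \cite{Che}. These modules are the equivariant objects.
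\end{proof}

\begin{corollary}\label{indec}
Let $X\in\cC_n(\tS)$ be indecomposable, and let $H=\{g\in G\mid gX\simeq X\}$. Then $FX$ is a sum of $|H|$ pairwise non-isomorphic indecomposable objects. Every indecomposable object of $\cC_n(\Sigma,\zeta)$ arises in this way from exactly one $G$-orbit.
\end{corollary}

\begin{proof}
Modulo its radical, $\operatorname{End}(FX)=\bigoplus_g\operatorname{Hom}(X,gX)$ is a twisted group algebra of the cyclic group $H$, so it is $\bC^{|H|}$. Every object $Y$ is a summand of $FF'Y$. If $Y$ is a summand of $FX$, then $F'Y$ is a summand of $\bigoplus_ggX$, which determines the orbit of $X$.
\end{proof}

\section{Types $D$ and $E$}\label{s5}

Let $I$ be a quiver of type $D$ or $E$ with Coxeter number $h$, and let $p\geq2$. Identify the Cartan subalgebra $\mathfrak h$ with $\bC^{I_0}$ by means of the simple roots. Add to $I$ a reversed arrow $a^*$ for each arrow $a$ and a loop $y_i$ at each vertex, and put $y=\sum y_i$. For $\lambda\in\mathfrak h$, consider the potential
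\begin{equation}\label{triple}
\sum_ay(aa^*-a^*a)-\frac1p\sum_i\lambda_iy_i^p.
\end{equation}
It has degree $0$ for the $\bZ/p\bZ$-grading with $\deg y_i=1$, $\deg a=0$ and $\deg a^*=-1$. Let $(Q_p(I),W_\lambda)$ be the corresponding covering QP, with vertex set $I_0\times\bZ/p\bZ$.

The quiver $Q_p(I)$ is that of a once-punctured disc whose boundary carries the $p$-th power of a Coxeter braid \cite{GS,IIO}. For instance, $p=lh$ corresponds to $2l$ marked points. The $h$-fold covering is an unpunctured disc carrying the $ph$-th power, and its cluster category is that of the algebra
\[\Lambda=\bC I\otimes\bC A_{(p-1)h-1},\]
where the quiver of type $A$ is linearly oriented.

\begin{theorem}\label{DE}
Let $\lambda\neq0$ be an eigenvector of a Coxeter element for the eigenvalue $e^{2\pi i/h}$. Then $(Q_p(I),W_\lambda)$ is Jacobi-finite. Its cluster category is equivalent to $(\cC_\Lambda)^{\bZ/h\bZ}$, for an action of $\bZ/h\bZ$ on the cluster category $\cC_\Lambda$.
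\end{theorem}

\begin{proof}
We identify both sides with graded singularity categories of one hypersurface. We write $\sg$ for the idempotent completion of the singularity category. Let $f\in\bC[x_1,x_2,x_3]$ define the Kleinian singularity of type $I$. It has weight $h$ for weights $w_1,w_2,w_3$ with sum $h+1$.

\emph{Step 1.} Let $\hat I$ be the extended Dynkin quiver, with extending vertex $0$. Extend $\lambda$ so that it vanishes on the minimal imaginary root. Let $\Gamma$ be the non-completed Ginzburg dg algebra of \eqref{triple} for $\hat I$, and let $B=H^0\Gamma$. Then $B$ is the deformed preprojective algebra over $\bC[y]$ with weight $y^{p-1}\lambda$, so it is noetherian \cite{CBH}.

For $\lambda=0$, the dg algebra $\Gamma$ has no other cohomology \cite{Gin}. The same holds for every $\lambda$ by semicontinuity, because $\Gamma$ has a positive grading with finite-dimensional components and depends on $\lambda$ only up to a non-zero scalar. Since $\Gamma$ is homologically smooth, $B$ has finite global dimension.

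\emph{Step 2.} Over $\bC[\mathfrak h]$, the corner ring at $0$ of the deformed preprojective algebra is the pull-back of the semi-universal deformation of $f$ \cite{CBH,CS}. As a ring graded by half the length of paths, it is
\[\bC[\mathfrak h][x_1,x_2,x_3]\big/\Big(f+\sum_j\varphi_jm_j\Big).\]
Here the $\varphi_j$ are basic invariants of the Weyl group, of degrees $d_j\leq h$, and $m_j$ is a monomial of weight $h-d_j$. Exactly one $d_j$ equals $h$.

Invariance under the Coxeter element gives $\varphi_j(\lambda)=0$ for $d_j<h$. The remaining invariant does not vanish, since $\lambda\neq0$. After rescaling $y$, we get
\[R:=e_0Be_0=\bC[x_1,x_2,x_3,y]/(f+y^{(p-1)h}).\]
As $\hat I$ is a tree, half the arrows of a cycle in its double are reversed arrows. So $x_l$ has degree $-w_l$ in $\bZ/p\bZ$.

\emph{Step 3.} The vector $\lambda$ lies on no root hyperplane, so $B/Be_0B$ is finite-dimensional \cite{ER}. This proves Jacobi-finiteness. Since the potential is weighted homogeneous, completing its Ginzburg algebra is then a quasi-isomorphism.

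We now use \cite{KaY}. Suppose that a noetherian algebra $B'$ of finite global dimension is resolved by a dg quiver algebra, and that $e$ is a sum of vertices with $B'/B'eB'$ finite-dimensional. Then $\sg(eB'e)$ is the idempotent completion of $\operatorname{per}/\mathcal D_{fd}$ for the dg quiver algebra with these vertices deleted. Apply this to the $\bZ/p\bZ$-covering of $B$ and the vertices above $0$. It gives
\[\cC(Q_p(I),W_\lambda)\simeq\sg^{\bZ/p\bZ}R.\]

\emph{Step 4.} Grade $R$ by $L=\langle\vec w,\vec y\mid h\vec w=(p-1)h\vec y\,\rangle$, with $\deg x_l=w_l\vec w$ and $\deg y=\vec y$. The $\bZ$-graded singularity categories of $f$ and $y^{(p-1)h}$ are the derived categories of $I$ and $A_{(p-1)h-1}$ \cite{KST}. By the graded Thom--Sebastiani theorem \cite{BFK}, $\sg^LR$ has a tilting object with endomorphism algebra $\Lambda$.

The ring $R$ is a Gorenstein isolated singularity of dimension $3$, and its Gorenstein parameter $\vec w+\vec y$ has infinite order. In this situation, \cite{HI} gives $\sg^{L/(\vec w+\vec y)}R\simeq\cC_\Lambda$. Now $L/(\vec w+\vec y)=\bZ/ph\bZ$, with $\vec y\mapsto1$ and $\vec w\mapsto-1$. Modulo $p$, this is the grading of Step 2.

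Let $\bZ/h\bZ=p\bZ/ph\bZ$ act by degree shifts. An equivariant $\bZ/ph\bZ$-graded module is the same thing as a $\bZ/p\bZ$-graded module. The adjunction argument of Theorem \ref{main} therefore gives $\sg^{\bZ/p\bZ}R\simeq(\sg^{\bZ/ph\bZ}R)^{\bZ/h\bZ}$.
\end{proof}

\section{Examples}\label{s6}

\subsection{The case $n=2$}
The spiral $S_2$ is a single triangle whose corner is deleted. Its vertices $c_1$ and $c_2$ play the role of the two arcs of a self-folded triangle. In the double covering, the monogon lifts to a digon, which collapses to an arc fixed by the involution. This is the construction of \cite{AP}.

\subsection{The once-punctured digon for $n=3$}
An orbifold triangulation consists of the monogon and one ordinary triangle. The vertices that are not deleted are $c_1,c_2,c_3$, the two points $o,o'$ on the monogon, and the centre $t$ of the ordinary triangle. After reduction, the arrows are
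\[\gamma_i:o'\to c_i,\quad\delta_i:c_i\to o,\quad z:o\to o',\quad a:o\to t,\quad b:t\to o',\]
and the potential is $\sum_i\delta_i(\lambda_iab-z)\gamma_i$. Mutating at $t$ gives a second arrow $z'=[ab]$ and a fourth path $\gamma_4\delta_4$, with potential
\[\sum_{i=1}^3\delta_i(\lambda_iz'-z)\gamma_i+\delta_4z'\gamma_4.\]
This is the QP of the squid algebra of the weighted projective line with weight $2$ at the four points $\lambda_1,\lambda_2,\lambda_3,\infty$. So $\cC_3(\Sigma,\lambda)$ is a tubular cluster category of type $(2,2,2,2)$ \cite{BKL}, whose parameter is the cross-ratio of these points. The parameter $\zeta$ gives the equianharmonic cross-ratio. The covering is a hexagon, whose quiver has ten vertices and mutation type $E_8^{(1,1)}$. By Theorem \ref{main}, the equianharmonic tubular cluster category is the $\bZ/3\bZ$-equivariant category of the cluster category of this hexagon.

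\end{document}
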